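# Observation Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sensor with a random, unknown gain limits how fast an unstable system may grow. For an actuator, the corresponding limit is the control capacity, which has a simple formula. For a sensor the limit has remained open, because the controller can move the state in order to probe it. We characterize this "observation capacity" for scalar systems, to within a factor of two and lower-order terms, for every i.i.d. gain that has some positive and some negative moment. The answer is single-letter. It counts the predictable digits in the mantissa of the gain, using Shannon entropy for tightness and Rényi entropy for moments up to the second. The factor of two cannot be improved.

It follows that multiplicative observation noise limits moment stabilization if and only if its law has an absolutely continuous component. We also find the capacity exactly for log-uniform gains, and up to a vanishing error for Gaussian gains at high SNR.

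## I. Introduction

The data-rate theorems reduce stabilization to a comparison of two numbers: the rate at which a plant creates uncertainty and the rate at which a channel removes it. They assume an encoder in front of the channel, which physical components do not have. Ranade and Sahai [1] showed that such a comparison remains possible for an actuator with an i.i.d. unknown gain $B$. For $\eta$-th moment stability, the relevant number is the control capacity

$$C^{\rm act}_\eta(B)=\max_d\,-\tfrac1\eta\log \mathbb E|1+dB|^\eta. \tag{1}$$

The sensor is the harder half of the loop. If its gain is unknown, the controller must carry a whole posterior distribution, and each action both corrects the state and determines what the next measurement reveals. Ding, Peres, Ranade and Zhai [2] proved that nonlinear controllers beat linear ones, and that for a class of regular densities some finite growth rate defeats every controller. They left the threshold open. This paper identifies the property of the gain that governs it.

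### A. Main results

We study the system $\mathcal S_a$, with $a>1$:

$$X[n+1]=a(X[n]+U[n])+W[n],\qquad Y[n]=Z[n]X[n]+V[n]. \tag{2}$$

The gains $Z[n]$ are i.i.d. and are never revealed. Let $C_\eta$ be the supremum of $\log a$ for which the $\eta$-th moment can be kept bounded. Let $C_{\rm sh}$ be the same supremum for tightness. All logarithms are natural.

Write $Z$ in floating-point form, with a sign, an exponent and a mantissa. Let $\Lambda_\rho$ measure how far the mantissa is from uniform, given the sign and exponent, in Rényi entropy of order $1/(1+\rho)$ (Definition II.3). Put

$$F(x)=x+\log(1+x)+4 .$$

Our main result (Theorems III.1, IV.1 and IV.2) is that

$$\tfrac12\Lambda_0-\tfrac32\le C_{\rm sh}\le F(\Lambda_0),\qquad \tfrac12\Lambda_{\eta/2}-\tfrac32\le C_\eta\le F(\Lambda_\eta)\quad(0<\eta\le2). \tag{3}$$

Since $\Lambda_{\eta/2}\ge\Lambda_\eta$, the two sides differ by at most a factor of two, up to lower-order terms. The constants are universal, and $Z$ need not have a density. Both leading coefficients are optimal (Theorem VI.1).

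These bounds settle when multiplicative noise prevents control (Corollary IV.4). For every $\eta>0$, the capacity $C_\eta$ is infinite exactly when the law of $Z$ is singular. Also, $C_{\rm sh}$ is finite exactly when $Z$ has finite differential entropy. A sensor with a Cantor-distributed gain can therefore stabilize every plant (2), although an actuator with that gain cannot.

For unimodal gains we prove a sharper converse (Theorem V.1), which is exact for log-uniform gains. For Gaussian gains, it shows that nonlinear control raises the mean-square threshold on $a$ by a factor of at most 11. This factor tends to 1 at high SNR.

For a general law, (3) is a pair of bounds and not an identity. For $\eta>2$ our gap grows to a factor $\eta$. We do not treat vector plants.

### B. Previous work

*1) Control with communication constraints.* The data-rate theorems [3], [4] and anytime capacity [5] concern coded links. Li et al. [6] study general nonlinear sensors through the information that flows from the state to the observations, a quantity that depends on the closed loop. Our bounds depend only on the law of the gain.

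*2) Multiplicative noise in control.* The closest work is [2]. For a gain with mean $\mu$ and variance $\sigma^2$, it shows that the best linear controller reaches $a=\sqrt{1+\mu^2/\sigma^2}$ in mean square, and that a nonlinear perturbation does strictly better for Gaussian gains. Its converse uses a genie who reveals the magnitude of the state. We borrow that idea, and replace the density estimates of [2] by a likelihood-ratio argument that needs no regularity. Later work analyzes a maximum a posteriori controller [7] and learns the parameters of the gain [8]. We know of no earlier exact threshold for a continuous gain.

*3) Information measures.* Up to the entropy of the sign and exponent, $\Lambda_0$ equals $\mathbb E\log|Z|-h(Z)$. This is the real-valued analogue of the expression in the fading number of Lapidoth and Moser [9]. For $\rho>0$, $\Lambda_\rho$ is the negative of Arimoto's conditional entropy [10]. The order $1/(1+\rho)$ is familiar from Gallager's bound [11] and Arıkan's guessing inequality [12].

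*4) Search.* Our controller maintains weights on candidate states, as in Horstein's scheme [13]. Its analysis averages over a random query, in the spirit of Kaufman's proof of the projection theorem [14]. Section V uses the level-set decomposition behind slice sampling [15]. Section VII uses a form of zooming [16].

### C. Outline

Section II reduces stabilization to a search problem. Sections III and IV prove (3). Section V computes capacities for particular gains, and Section VI shows that (3) is sharp. Section VII completes the reduction in the presence of additive noise.

## II. Problem setup and definitions

We assume that

$$\mathbb E|Z|^{\alpha}+\mathbb E|Z|^{-\alpha}<\infty\quad\text{for some }\alpha>0. \tag{4}$$

The sequences $V$ and $W$ are i.i.d. with all moments finite, and may be zero. The initial state has all moments finite and has a density that is bounded below on some interval. All these variables are independent. The control $U[n]$ may depend on $Y[0],\dots,Y[n]$ and on private randomness. The letter $K$ denotes constants that may change from line to line.

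**Definition II.1.** The *$\eta$-th moment observation capacity* $C_\eta$ is the supremum of $\log a$ such that some controller achieves $\sup_n\mathbb E|X[n]|^\eta<\infty$. The *Shannon observation capacity* $C_{\rm sh}$ is the supremum of $\log a$ such that some controller keeps the family $(X[n])$ tight. An empty supremum is zero.

By Markov's inequality, $C_\eta\le C_{\rm sh}$. As in [1], it helps to remove the growth from the system.

**Definition II.2.** In the *search problem*, $\theta$ is uniform on $[-1,1]$. At step $n$ the searcher chooses a query $s_n\in\mathbb R$, using earlier responses and private randomness, and receives
$$Y_n=Z_n(\theta-s_n).$$
Let $\mathcal E_\eta(N)$ be the infimum of $\mathbb E|\theta-s_N|^\eta$ over all strategies.

**Lemma II.1.** *If $\mathcal S_a$ can be stabilized in the $\eta$-th moment, then some search strategy keeps $a^n(\theta-s_n)$ bounded in the $\eta$-th moment. The same holds for tightness.*

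*Proof.* Put $q_n=-\sum_{i<n}a^{-i}U[i]$ and $w_n=\sum_{i<n}a^{-i-1}W[i]$. Then

$$X[n]=a^n(X[0]-q_n+w_n). \tag{5}$$

With $s_n=q_n-w_n$, we have $a^{-n}(Y[n]-V[n])=Z[n](X[0]-s_n)$. A searcher who generates $V$ and $W$ privately can thus simulate the closed loop. Restrict $X[0]$ to an interval on which its density is bounded below, and map that interval affinely onto $[-1,1]$. ∎

**Theorem II.2.** *For every $\eta>0$,*
$$C_\eta=\lim_{N\to\infty}-\frac1{\eta N}\log\mathcal E_\eta(N).$$

In particular, $C_\eta$ depends only on the law of $Z$. The proof is deferred to Section VII.

We now define the information measure. Let $\lambda(dz)=dz/|z|$, which is invariant under multiplication. A *cell* is a set $\Delta=\pm[e^j,e^{j+1})$ with $j\in\mathbb Z$. Thus $\lambda(\Delta)=1$, and the cell containing $Z$ records its sign and exponent. Let $P$ be the law of $Z$, and let $f$ be the $\lambda$-density of its absolutely continuous part.

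**Definition II.3.** For $\rho>0$, put
$$\Lambda_\rho=-\frac1\rho\log\sum_\Delta m_\Delta^{1+\rho},\qquad m_\Delta=\int_\Delta f^{1/(1+\rho)}\,d\lambda .$$
If $P\ll\lambda$, put $\Lambda_0=\sum_\Delta\int_\Delta f\log\frac{f}{P(\Delta)}\,d\lambda$. Otherwise put $\Lambda_0=\infty$.

**Definition II.4.** A *metric* is a Lipschitz function $\psi:\mathbb R\to(0,\infty)$ that equals 1 outside a compact subset of $\mathbb R\setminus\{0\}$ and satisfies $\int_\Delta\psi\,d\lambda\le1$ for every cell.

**Lemma II.3.**

*(a) $\Lambda_\rho\in[0,\infty]$ is nonincreasing in $\rho$, and tends to $\Lambda_0$ as $\rho\downarrow0$.*

*(b) If $\rho>0$ and $\Lambda_\rho<\infty$, there is a law $Q$ with $D(Q\|P)+\rho\Lambda_0(Q)=\rho\Lambda_\rho$.*

*(c) If $\rho>0$ and $\Lambda'<\Lambda_\rho$, there is a metric with $\mathbb E\,\psi(Z)^{-\rho}\le e^{-\rho\Lambda'}$.*

*Proof.* (a) We have $m_\Delta^{1+\rho}=P(\Delta)e^{-\rho D_\Delta}$, where $D_\Delta$ is the Rényi divergence of order $1/(1+\rho)$ of $P(\cdot\mid\Delta)$ from $\lambda|_\Delta$. Rényi divergence is nonnegative, is nondecreasing in its order, and tends to relative entropy as the order increases to 1 [17]. Also, for any random $D\in[0,\infty]$, the quantity $-\rho^{-1}\log\mathbb Ee^{-\rho D}$ increases to $\mathbb ED$ as $\rho\downarrow0$. These two facts and monotone convergence give (a).

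(b) On $\Delta$, give $Q$ the density $q=e^{\rho\Lambda_\rho}m_\Delta^\rho f^{1/(1+\rho)}$. Then, $Q$-almost everywhere,
$$\log(q/f)+\rho\log(q/Q(\Delta))=\rho\Lambda_\rho .$$
Integrate against $Q$.

(c) On $\Delta$ let $\psi_0=f^{1/(1+\rho)}/m_\Delta$, or $\psi_0=1$ if $m_\Delta=0$. Redefine $\psi_0=\infty$ on a $\lambda$-null set carrying the singular part of $P$. Each cell integral is 1, and $\mathbb E\psi_0(Z)^{-\rho}=e^{-\rho\Lambda_\rho}$.

Let $\psi_1=(1-2\varepsilon)\min(\psi_0,b)+\varepsilon$. For small $\varepsilon$ and large $b$ we have $\mathbb E\psi_1(Z)^{-\rho}<e^{-\rho\Lambda'}$, and the cell integrals are at most $1-\varepsilon$.

Let $O$ be the interior of a finite union of cells, with $P(O)$ close to 1. On $O$, approximate $\psi_1$ in $L^1(P+\lambda)$ by a Lipschitz function with values in $[\varepsilon,b]$ that equals 1 near $\partial O$. Extend it by 1. A close enough approximation is the required metric. ∎

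## III. "Shannon" observation capacity

We begin with a strong converse. Its statement about search does not use (4), which matters in the next section.

**Theorem III.1.** *For every law of $Z$ on $\mathbb R\setminus\{0\}$ and every search strategy, almost surely*
$$\limsup_{n\to\infty}-\frac1n\log|\theta-s_n|\le F(\Lambda_0).$$
*Consequently $C_{\rm sh}\le F(\Lambda_0)$. If $\log a>F(\Lambda_0)$, then $|X[n]|\to\infty$ almost surely under every controller.*

The genie below reveals the order of magnitude of $\theta-s_n$. Describing it costs only the logarithm of the progress that the searcher makes.

*Proof.* Assume $\Lambda_0<\infty$, and condition on the private randomness. Since $Z$ has a density, so does the posterior of $\theta$. Hence $\theta\ne s_n$ almost surely.

**The genie.** Start from $I_0=[-1,1]$. Given an interval $I_n\ni\theta$ and the query $s_n$, put $h_n=\sup_{t\in I_n}|t-s_n|$. Along with $Y_n$, reveal the cell $\Delta_n$ of $Z_n$, the sign of $\theta-s_n$, and
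$$k_n=\lfloor\log(h_n/|\theta-s_n|)\rfloor\ge0 .$$
Let $I_{n+1}$ consist of the points of $I_n$ that would give the same sign and the same $k_n$. This is an interval of length at most $(1-e^{-1})h_ne^{-k_n}$. If $k_n\ge1$, then $|I_n|\ge h_n-|\theta-s_n|\ge(1-e^{-1})h_n$. In all cases, therefore,

$$|I_{n+1}|\le e^{-k_n}|I_n|,\qquad |I_{n+1}|\le(e-1)|\theta-s_n|. \tag{6}$$

Put $v_n=\log(2/|I_n|)$. Then $\sum_{m<n}k_m\le v_n$, and it suffices to bound $v=\limsup v_n/n$.

**A reference law.** Fix $\gamma\in(0,1)$. Generate the revealed data without reference to $\theta$, as follows:

- the sign is a fair coin;
- $k_n=k$ with probability $(1-e^{-\gamma})e^{-\gamma k}$;
- $\Delta_n=\Delta$ with probability $P(\Delta)$;
- $Y_n$ is $\lambda$-uniform on the set of values consistent with these three, which has $\lambda$-measure 2.

Given $\theta$, the likelihood ratio of the true law to the reference law is
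$$\Pi_n=\prod_{m<n}\frac{4e^{\gamma k_m}}{1-e^{-\gamma}}\cdot\frac{f(Z_m)}{P(\Delta_m)} .$$
Under the reference law, $I_n$ is independent of $\theta$. Changing measure gives
$$\mathbb E\frac1{|I_n|\,\Pi_n}\le\mathbb E_{\rm ref}\frac{\mathbf 1\{\theta\in I_n\}}{|I_n|}\le\frac12 .$$
By Borel–Cantelli, eventually $v_n\le\log\Pi_n+\log(2n^2)$. Use $\sum_{m<n}k_m\le v_n$ and the strong law of large numbers to obtain
$$(1-\gamma)v\le\Lambda_0+\log4-\log(1-e^{-\gamma}).$$
Almost surely this holds for all rational $\gamma\in(0,1)$, and hence for all $\gamma\in(0,1)$. In particular $v$ is finite.

If $v\le1$ there is nothing to prove. Otherwise take $\gamma=\log(1+1/v)$, which gives
$$v-\log(1+v)\le\Lambda_0+\log(4e).$$
The left side increases with $v$. At $v=F(\Lambda_0)$ it is at least $\Lambda_0+4-\log5$, which exceeds the right side. Hence $v\le F(\Lambda_0)$.

The claims about $\mathcal S_a$ follow from the simulation in Lemma II.1, applied on each of countably many intervals that cover $\mathbb R$. ∎

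## IV. $\eta$-th moment observation capacity

**Theorem IV.1.** *For every $\eta>0$, $C_\eta\le F(\Lambda_\eta)$.*

*Proof.* Assume $\Lambda_\eta<\infty$. Take $Q$ from Lemma II.3(b) with $\rho=\eta$, and write $D=D(Q\|P)$. Fix a search strategy and $\varepsilon>0$. If the gains have law $Q$, then by Theorem III.1 and the law of large numbers, with probability tending to 1,
$$|\theta-s_n|\ge e^{-n(F(\Lambda_0(Q))+\varepsilon)}\quad\text{and}\quad\sum_{m<n}\log\frac{dQ}{dP}(Z_m)\le n(D+\varepsilon).$$
Under $P$, this event has probability at least $\frac12e^{-n(D+\varepsilon)}$ for large $n$. Lemma II.1 now gives
$$C_\eta\le D/\eta+F(\Lambda_0(Q))=\Lambda_\eta+\log(1+\Lambda_0(Q))+4\le F(\Lambda_\eta).\qquad∎$$

**Theorem IV.2.** *Let $\eta>0$ and $\rho=\min(\eta/2,1)$. Then*
$$C_\eta\ge\frac\rho\eta(\Lambda_\rho-3).$$
*Moreover, $C_{\rm sh}\ge\frac12(\Lambda_0-3)$.*

The strategy weights each candidate $t$ by the metric value of the gain that $t$ would imply. The proof rests on the following one-step lemma. It says that a randomly placed query increases the weighted distance from the truth by at most a universal factor on average, however large the metric is.

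**Lemma IV.3.** *Let $\psi$ be a metric. Let $\mu$ be a probability measure on $[-1,1]$ with a density, with mean $c$, and with $r=\int|t-c|\,\mu(dt)$. Let $s$ be uniform on $[c-r,c+r]$. For every $\theta\in[-1,1]$ and $z\ne0$,*
$$\mathbb E\int|t-\theta|\;\psi\Big(z\,\frac{\theta-s}{t-s}\Big)\mu(dt)\le19\int|t-\theta|\,\mu(dt).$$

*Proof.* Fix $t\ne\theta$. The map $s\mapsto v=(\theta-s)/(t-s)$ is injective, and differentiating $\log|v|$ gives

$$|t-\theta|\,ds=|\theta-s|\,|t-s|\;\lambda(dv). \tag{7}$$

Put $g_\theta=r+|\theta-c|$ and $g_t=r+|t-c|$. On the range of $s$ we have $|\theta-s|\le g_\theta$ and $|t-s|\le g_t$. Therefore
$$|\theta-s||t-s|\le\min\big(|v|g_t^2,\ g_\theta^2/|v|\big)=g_\theta g_t\,e^{-|\log|v|-u|},\qquad u=\log(g_\theta/g_t).$$

As a function of $v$, $\psi(zv)$ has mass at most 1 on each set $\Delta/z$. For each sign, these sets partition the $\log|v|$ axis into unit intervals. The suprema of $e^{-|x-u|}$ over such a partition sum to at most $2/(1-e^{-1})$. Hence
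$$|t-\theta|\;\mathbb E\,\psi(zv)\le\frac{g_\theta g_t}{2r}\cdot\frac4{1-e^{-1}} .$$

Now integrate over $t$, using $\int g_t\,\mu(dt)=2r$. With $\delta=\int|t-\theta|\,\mu(dt)$, we have $|\theta-c|\le\delta$ and $r\le2\delta$, so $g_\theta\le3\delta$. Finally, $12/(1-e^{-1})<19$. ∎

*Proof of Thm. IV.2.* Fix $\Lambda'<\Lambda_\rho$ and a metric $\psi$ from Lemma II.3(c). Fix $\varepsilon>0$ and an integer $j$ with $\alpha\varepsilon(j+1)>\rho\Lambda'$. Constants below may depend on these choices, but not on the horizon $N$.

**The queries.** For $t\in[-1,1]$ put
$$L_n(t)=\prod_{m<n}\psi\Big(\frac{Y_m}{t-s_m}\Big).$$
For $n<N$, choose $s_n$ as in Lemma IV.3, with $\mu$ proportional to $L_n(t)\,dt$. All queries lie in $[-2,2]$. Define
$$A_n=\int_{-1}^1|t-\theta|L_n(t)\,dt,\qquad\Psi=\prod_{m<N}\psi(Z_m)=L_N(\theta).$$
Condition on $\theta$ and on all the gains. Lemma IV.3 applies at each step, and $A_0\le2$, so

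$$\mathbb E[A_N\mid\theta,(Z_m)]\le2\cdot19^N. \tag{8}$$

**Several queries are close to $\theta$.** Let $d\le3$ be the $(3j+1)$-th smallest of the distances $|\theta-s_m|$, $m<N$. Suppose $|t-\theta|\le d/N$, with $N\ge3$.

If $|\theta-s_m|\ge d$, then $Y_m/(t-s_m)=Z_mv$ with $|v-1|\le2/N$. The $m$-th factor of $L_N(t)$ is then at least $e^{-K/N}\psi(Z_m)$. There are at most $3j$ other factors, and each is at least $\psi(Z_m)/K$. Thus $L_N(t)\ge\Psi/K$.

The set of such $t$ in $[-1,1]$ contains an interval of length $d/N$ with one endpoint at $\theta$. Integrating over it gives

$$d^2\le KN^2A_N/\Psi. \tag{9}$$

Since $\rho\le1$, we may apply Jensen's inequality to (8) and then average over the gains:

$$\mathbb E\,d^{2\rho}\le KN^{2\rho}\big(19^\rho\,\mathbb E\psi(Z)^{-\rho}\big)^N\le KN^{2\rho}e^{-\rho N(\Lambda'-\log19)}. \tag{10}$$

**Selecting a close query.** Take the $2j+1$ queries with the smallest values of $|Y_m|$, and let $s_N$ be their median. Put $\Gamma=e^{\varepsilon N}$, and call $m$ an outlier if $|Z_m|\notin[1/\Gamma,\Gamma]$. By (4), the probability of more than $j$ outliers is at most $(KN\Gamma^{-\alpha})^{j+1}$.

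Suppose there are at most $j$ outliers. Among the $3j+1$ closest queries, at least $2j+1$ have $|Y_m|\le\Gamma d$. Every selected query therefore satisfies this inequality. At least $j+1$ selected queries are not outliers, so they lie within $\Gamma^2d$ of $\theta$. The median does too.

Since $|\theta-s_N|\le3$ and $\eta\ge2\rho$, we obtain
$$\mathcal E_\eta(N)\le K\Gamma^{4\rho}\,\mathbb E\,d^{2\rho}+K(N\Gamma^{-\alpha})^{j+1}.$$
By (10), the choice of $j$ and Theorem II.2, $\eta C_\eta\ge\rho(\Lambda'-\log19-4\varepsilon)$. Let $\varepsilon\downarrow0$ and $\Lambda'\uparrow\Lambda_\rho$, and note that $\log19<3$.

For the last claim, use $C_{\rm sh}\ge C_\eta$, let $\eta\downarrow0$, and apply Lemma II.3(a). ∎

**Remark IV.1.** The factor $\frac12$ comes from the square in (9). One power of $d$ is the length of the interval of good candidates, and the other is their distance from $\theta$.

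**Corollary IV.4.** *For each $\eta>0$, $C_\eta=\infty$ if and only if the law of $Z$ is singular with respect to Lebesgue measure. Also, $C_{\rm sh}<\infty$ if and only if $Z$ has a density with $h(Z)>-\infty$.*

*Proof.* For $\rho>0$, $\Lambda_\rho=\infty$ exactly when $f=0$ almost everywhere. If $Z$ has a density, then $\Lambda_0=H(\text{cell of }Z)+\mathbb E\log|Z|-h(Z)$, and the first two terms are finite by (4). Apply Theorems III.1, IV.1 and IV.2. ∎

**Remark IV.2.** The control $U[n]=dY[n]$ gives
$$X[n+1]=a(1+dZ[n])X[n]+adV[n]+W[n].$$
As in [1, Sec. VII], this is stable in the $\eta$-th moment when $a^\eta\mathbb E|1+dZ|^\eta<1$. Hence $C_\eta\ge C_\eta^{\rm act}(Z)$.

The gap can be infinite. Let $Z$ have the middle-thirds Cantor law on $[1,2]$. Then $C_\eta=\infty$. On the other hand, this law has a bounded logarithmic potential on compact sets, so $C^{\rm act}_\eta(Z)\le\sup_d\mathbb E[-\log|1+dZ|]<\infty$.

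## V. Computing observation capacity

Call $Z$ *unimodal* if $P\ll\lambda$ and each set $\{f>h\}$ meets each half-line in an interval. Let $\zeta$ be uniform on $[0,1]$ and independent of $Z$. The *slice* of $Z$ is the part of $\{f>\zeta f(Z)\}$ in the half-line containing $Z$. Let $w$ be its $\lambda$-measure. Given the sign of $Z$ and the level $\zeta f(Z)$, the gain is $\lambda$-uniform on its slice. Define
$$\kappa_\eta(w)=\frac1w\left[\frac{(1-e^{-w})^{1+\eta}}{1+\eta}+\int_0^w(1-e^{-u})^{1+\eta}\,du\right].$$

**Theorem V.1.** *If $Z$ is unimodal and $\eta>0$, then*
$$C_\eta\le\log2-\tfrac1\eta\log\mathbb E\,\kappa_\eta(w).$$
*Equality holds if $Z>0$ and $\log Z$ is uniform on an interval of length $w$.*

*Proof.* **Converse:** After each query, reveal the sign and level of the gain. The likelihood of $\theta$ is then constant on an interval and zero elsewhere. The posterior therefore stays uniform on an interval.

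Rescale the current interval to $I=[0,1]$, and condition on $w$. Let $u$, which is uniform on $[0,w]$, be the position of $\log|Z|$ in its slice. For $s\le0$, the new interval is
$$I'=I\cap\big[\theta-(\theta-s)(1-e^{u-w}),\ \theta+(\theta-s)(e^u-1)\big].$$
This grows as $s$ decreases. By symmetry, a query outside $I$ is no better than the nearest endpoint.

For $s=0$, put $v=\theta e^u$. Then $I'=[ve^{-w},\min(v,1)]$, and $v$ has $\lambda$-density $|I'|/w$ on $(0,e^w)$. Integrating separately over $v\le1$ and $v>1$ gives $\mathbb E|I'|^\eta=\kappa_\eta(w)$.

For $s\in[0,1]$, the response reveals which side of $s$ contains $\theta$. Each side is a scaled copy of the endpoint case, so
$$\mathbb E|I'|^\eta=\big(s^{1+\eta}+(1-s)^{1+\eta}\big)\kappa_\eta(w)\ge2^{-\eta}\kappa_\eta(w).$$
The best final estimate on an interval $I$ has risk $(|I|/2)^\eta/(1+\eta)$. Thus
$$\mathcal E_\eta(N)\ge\frac{\big(2^{-\eta}\,\mathbb E\kappa_\eta(w)\big)^N}{1+\eta},$$
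and Theorem II.2 applies.

**Achievability:** For a positive log-uniform gain, the slice is always the whole support, so the genie is not needed. Querying the midpoint gives equality at every step. ∎

With $y=1-e^{-w}$, we have $w=\sum_{k\ge1}y^k/k$ and $w\kappa_2(w)=\sum_{k\ge3}y^k/k$. The exact mean-square threshold for a log-uniform gain is therefore
$$e^{2C_2}=\frac{4w}{w-y-y^2/2}.$$

**Corollary V.2.** *If $Z\sim\mathcal N(\mu,\sigma^2)$, then*
$$\sqrt{1+\mu^2/\sigma^2}\le e^{C_2}\le11\sqrt{1+\mu^2/\sigma^2}.$$
*If $Z=1+\sigma G$ with $G$ standard normal, then for every $\eta>0$,*
$$C_\eta=\log\frac1\sigma-\frac1\eta\log\mathbb E|G|^\eta+o(1)\qquad(\sigma\to0).$$

*Proof.* Both lower bounds follow from Remark IV.2. The function $f$ is $|z|$ times a Gaussian density. It is log-concave on each half-line, so $Z$ is unimodal.

For each sign, the density of the level at $h\in(0,\|f\|_\infty)$ is the measure of the corresponding slice. Hence $\mathbb P(w\le u)\le2u\|f\|_\infty$. Comparing the two series above termwise gives
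$$\kappa_2(w)\ge\frac{y^2}{3}\ge\frac13\Big(\frac w{1+w}\Big)^2 .$$
Together these imply $\mathbb E\kappa_2(w)\ge\frac19(1+2\|f\|_\infty)^{-2}$, so $e^{C_2}\le6(1+2\|f\|_\infty)$. The first claim follows from $\|f\|_\infty\le(|\mu|/\sigma+e^{-1/2})/\sqrt{2\pi}$ and Cauchy–Schwarz.

For the second claim, let $\varphi$ be the normal density. As $\sigma\to0$, $w/\sigma$ converges almost surely to the length $w_0$ of $\{x:\varphi(x)>\zeta\varphi(G)\}$. Given $w_0$, the variable $G$ is uniform on $[-w_0/2,w_0/2]$. Since $\kappa_\eta(w)\sim w^\eta/(1+\eta)$ as $w\to0$, Fatou's lemma gives
$$\liminf_{\sigma\to0}\sigma^{-\eta}\,\mathbb E\kappa_\eta(w)\ge\frac{\mathbb Ew_0^\eta}{1+\eta}=2^\eta\,\mathbb E|G|^\eta .$$
Apply Theorem V.1. ∎

## VI. Sharpness of the bounds

A log-uniform gain with $\log Z\in[0,w]$ has $\Lambda_\eta=\log(1/w)$ for $w<1$. As $w\to0$, Theorem V.1 gives $C_\eta=\Lambda_\eta+O(1)$. So the leading coefficient of the upper bound is optimal. The next theorem treats the coefficient $\frac12$ and the logarithmic term.

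**Theorem VI.1.**

*(a) For every $\varepsilon>0$, there are gains with $\Lambda_2$ finite and arbitrarily large, and with $C_{\rm sh}\le(\frac12+\varepsilon)\Lambda_2$. Hence $C_\eta\le(\frac12+\varepsilon)\Lambda_\eta$ for all $0<\eta\le2$.*

*(b) There are gains with $\Lambda_0$ finite and arbitrarily large, and with $C_{\rm sh}\ge F(\Lambda_0)-5$.*

In (a), one response leaves a little ambiguity at every scale, so each scale must be observed twice.

*Proof.* (a) Fix $\ell\ge2$ and put $\delta=(\log2)/\ell$. Let $\Xi=\sum_{i\ge1}b_ie^{-\ell i}$, where the $b_i$ are independent fair bits. For $H=k\ell$, let
$$\log Z=\Xi+e^{-H}G,$$
where $G$ is independent with density $\frac12e^{-|x|}$. Constants may depend on $\ell$, but not on $H$.

**Properties of the gain.** The density $f$ is an average of $2^k$ translates, in $\log z$, of a fixed density rescaled by $e^{-H}$. By subadditivity of the cube root, $\int f^{1/3}d\lambda\le K(2^ke^{-H})^{2/3}$. Therefore
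$$\Lambda_2\ge-\tfrac32\log\int f^{1/3}d\lambda\ge(1-\delta)H-K.$$

Next, $\log f$ is $e^H$-Lipschitz in $\log z$. Finally, the law $\nu$ of $\log Z$ satisfies

$$\nu[x-ur,x+ur]\le Ku^\delta\,\nu[x-r,x+r]\qquad(x\in\mathbb R,\ 0<u,r\le1). \tag{11}$$

To see this, note that the law of $\Xi$ gives mass at most $Kr^\delta$ to every interval of radius $r$, and mass at least $r^\delta/K$ if the interval is centered in its support. This implies (11) for $\Xi$, and (11) is preserved by convolution.

**How close the next query can be.** Fix a strategy, and adjoin the points $s_{-1}=1$ and $s_{-2}=-1$. Put $x_m(t)=1/|t-s_m|$. Among the numbers $x_m(t)$ with $-2\le m<n$, let $T_n(t)$ be the largest and $S_n(t)$ the sum of the others. Define
$$B_n=e^HS_n+T_n,\qquad R_n=\max\{1,\ x_n(\theta)/B_n(\theta)\}.$$
We claim that

$$\mathbb P(R_n>y)\le Ky^{-\delta}. \tag{12}$$

We may assume $y\ge16$. Condition on the earlier responses and on $s_n$. If $R_n>y$, then $x_m(s_n)\le2x_m(\theta)$ for all $m<n$. Hence $B_n(s_n)\le2B_n(\theta)$, and $|\theta-s_n|\le2/(yB_n(s_n))$.

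Let $J$ be the interval of radius $1/(4B_n(s_n))$ about $s_n$. The posterior density of $\theta$ is proportional to
$$\mathbf 1_{[-1,1]}(t)\prod_{0\le m<n}f\big(Y_m/(t-s_m)\big).$$
On $J$ the indicator is constant, and so is the sign of each $t-s_m$. We may assume that no factor vanishes on $J$.

Set aside the factor belonging to the point $s_*$ nearest to $s_n$, if $s_*$ is an actual query. By the Lipschitz property, the logarithm of the product of the remaining factors varies on $J$ by at most $\frac23e^HS_n(s_n)/B_n(s_n)\le\frac23$.

For the factor set aside, substitute $\log|Y_*|-\log|t-s_*|$ for $t$. The derivative of this substitution varies on $J$ by a factor of at most $5/3$. So (11) shows that the concentric subinterval of relative radius $8/y$ carries at most a fraction $Ky^{-\delta}$ of the posterior mass of $J$. If no factor was set aside, the fraction is at most $K/y$. This proves (12).

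**Counting progress.** Evaluate everything at $t=\theta$, and put
$$\Sigma_n=\sum_{m<n}x_m,\qquad\Phi_n=\sum_{m<m'<n}x_mx_{m'}+e^{-H}\Sigma_n^2 .$$
Since $2\sum_{m<m'<n}x_mx_{m'}\ge\Sigma_nS_n$, we have $\Sigma_nB_n\le2e^H\Phi_n$. Also $B_n\le e^H\Sigma_n$ and $x_n\le R_nB_n$. Thus
$$\Phi_{n+1}=\Phi_n+x_n\Sigma_n+e^{-H}(2x_n\Sigma_n+x_n^2)\le\Phi_n+4R_n^2\Sigma_nB_n\le9R_n^2e^H\Phi_n .$$
Because $x_n^2\le e^H\Phi_{n+1}$, it follows that
$$-\log|\theta-s_n|\le\frac{(n+2)H}2+\frac12\log\Phi_0+\sum_{m=0}^n\log(3R_m).$$
By (12) and Markov's inequality, the last sum is at most $K(n+1)$ with probability at least $\frac12$. Lemma II.1 gives $C_{\rm sh}\le H/2+K$. Choose $\ell$ large, and then let $k\to\infty$.

(b) Let $Z=1+e^{-H\zeta}$, with $\zeta$ uniform on $[0,1]$. This gain lies in one cell, and $f(z)=z/(H(z-1))$ on its support. Hence
$$\Lambda_0=H/2-\log H+\mathbb E\log Z .$$
Taking $d=-1$ in Remark IV.2 and letting $\eta\downarrow0$ gives $C_{\rm sh}\ge H/2$. For large $H$ we have $H\ge1+\Lambda_0$. So $C_{\rm sh}\ge\Lambda_0+\log(1+\Lambda_0)-\log2\ge F(\Lambda_0)-5$. ∎

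## VII. Additive system noise

It remains to turn a finite search into a controller that works for all time.

*Proof of Thm. II.2.* **Converse:** Lemma II.1 shows that $C_\eta$ is at most the lower limit.

**Achievability:** Suppose that $0<\log a<R-\varepsilon$, with $\varepsilon>0$, and that $\mathcal E_\eta(N)<e^{-\eta RN}$ for arbitrarily large $N$. We show that $\mathcal S_a$ can be stabilized.

*Continuous strategies suffice.* Take a strategy with risk below $e^{-\eta RN}$, and fix a favorable value of its private randomness. Then $s_m=\phi_m(Y_0,\dots,Y_{m-1})$. Clip $\phi_N$ to $[-1,1]$.

Replace $\phi_N,\phi_{N-1},\dots,\phi_0$, in that order, by bounded continuous approximations. At stage $m$, choose approximations that converge almost surely under the law of $(Y_0,\dots,Y_{m-1})$, keeping $|\phi_N|\le1$. The later maps are already continuous, so the risk converges by bounded convergence. We may therefore assume that every $\phi_m$ is bounded and continuous.

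*One cycle.* Choose $j$ with $\alpha(j+1)>\eta\max(1,R/\varepsilon)$. Put $k=2j+1$, $\Gamma=e^{\varepsilon N}$ and $T=k+N$. The controller repeats a cycle of length $T$. Reset the clock at the start of a cycle, call the state $x$, and write $\hat Y[n]=a^{-n}Y[n]$. Choosing the controls is equivalent to choosing the $q_n$ in (5).

Set $q_n=0$ for $n<k$, and compute
$$r=\Gamma\cdot\operatorname{median}\big(|\hat Y[0]|,\dots,|\hat Y[k-1]|\big).$$
Draw $\xi$ uniformly from $[-1,1]$. For $0\le m\le N$, set
$$q_{k+m}=r\xi+2r\,\phi_m\Big(\frac{\hat Y[k]}{2r},\dots,\frac{\hat Y[k+m-1]}{2r}\Big),$$
with $q_{k+m}=0$ if $r=0$.

*Without additive noise.* Let $x\ne0$, and let $\bar Z$ be the median of $|Z[0]|,\dots,|Z[k-1]|$. Then $r=\Gamma\bar Z|x|$. By (4),
$$\mathbb P(\bar Z>y)+\mathbb P(\bar Z<1/y)\le Ky^{-\alpha(j+1)},$$
and in particular $\mathbb E\bar Z^\eta<\infty$.

The last $N$ steps run the search on $\theta'=(x/r-\xi)/2$. Given any $r\ge|x|$, the density of $\theta'$ is at most twice the uniform density on $[-1,1]$. If $r<|x|$, then $|x-q_T|\le4|x|$. Hence
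$$\mathbb E|x-q_T|^\eta\le2e^{-\eta RN}\,\mathbb E(2r)^\eta+(4|x|)^\eta\,\mathbb P(\bar Z<1/\Gamma)\le Ke^{-\eta(R-\varepsilon)N}|x|^\eta ,$$
where $K$ does not depend on $N$. Fix $N$ so large that $\mathbb E|X[T]|^\eta\le\frac14|x|^\eta$.

*With additive noise.* Constants may now depend on $N$. Let $\Omega=\sum_{n<T}(|V[n]|+|W[n]|)$, which has all moments and is independent of $\bar Z$. We have $r\le K(1+\bar Z)(|x|+\Omega)$. Since the $\phi_m$ are bounded,

$$|X[n]|\le K(1+\bar Z)(|x|+\Omega)\qquad(n\le T). \tag{13}$$

The controller is positively homogeneous. So $X[T]/|x|$ is the state reached from $x/|x|$ under the noises $V/|x|$ and $W/|x|$. As $x\to\pm\infty$, it converges almost surely to its noise-free value, by continuity of the $\phi_m$.

By (13) and dominated convergence, $\mathbb E|X[T]|^\eta\le\frac12|x|^\eta$ for all large $|x|$. Using (13) again for the remaining $x$, we get
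$$\mathbb E|X[T]|^\eta\le\tfrac12|x|^\eta+K\qquad\text{for all }x.$$
Iterating bounds the $\eta$-th moment at the start of every cycle, and (13) bounds it in between. Thus $C_\eta$ is at least the upper limit. ∎
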